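\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\x{\mathrm{X}}
\def\Z{\mathfrak{Z}}
\def\W{\mathfrak{W}}
\def\one{\mathbf{1}}
\def\dB{\partial_{\mathcal{B}}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A direct proof of the simplicial Abel-Jacobi formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr, Lewis and Lopatto found currents which map the simplicial higher Chow
complex to the Deligne complex and compute Bloch's cycle class. We prove
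their theorem from first principles, with no appeal to the cubical theory.
Convergence reduces to a dimension count, the comparison to Stokes's theorem
on one membrane, and the moving lemma to barycentric subdivision.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective variety $\x$ over $k\subset\CC$, Bloch \cite{Bl1}
constructed cycle-class maps
\[
c_{\mathcal B}:\,CH^p(\x,n)\to H^{2p-n}_{\mathcal D}(\x,\QQ(p)),
\]
which can be described by extensions of mixed Hodge structures \cite{Sch}.
They were expressed through currents on the cubical higher Chow complex in
\cite{KLM}, and on the simplicial one in \cite[Thm.~3.2]{KLL}. The proof in
\cite{KLL} pulls cycles back from the simplex to the cube. It then draws on
three substantial cubical results: the convergence and residue formulas of
\cite[\S5]{KLM}, the comparison theorem \cite[Thm.~7.1]{KLM}, and (in
adapted form) the moving lemma of \cite{KL}, whose proof uses $K$-theory.

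Parts of this picture have since been revisited. Li \cite{Li} avoids the
cubical moving lemma by perturbing branch cuts. Dos Santos, Hardt and
Lima-Filho \cite{SHL} build a simplicial regulator on Suslin's complex of
equidimensional cycles, using geometric measure theory. Kimura \cite{Km}
describes the cubical Abel-Jacobi map by complexes of admissible chains,
relying on the convergence theorems and Cauchy formula of \cite{HKT}.

\subsection*{Summary}

We reprove \cite[Thm.~3.2]{KLL} (Theorem \ref{main} below), for the same
currents and the same precycles, along with the moving lemma that its
statement presupposes. None of the results on regulator currents just
mentioned is used. Our tools are classical: resolution of singularities,
semialgebraic chains, the Poincar\'e--Lelong formula, and the description of
the Hodge filtration and of duality by logarithmic forms.

Several of the ideas have a history. Membranes go back to Griffiths, and
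appear for higher cycles in \cite[\S5.8]{KLM} and \cite{Km}. Our slicing
operator is the one-sided slice of \cite[4.2.1]{Fe}. The convergence
criterion is close to those of \cite{HKT,Km}; we prove it by removing poles
on a real resolution, as in \cite{BB}, with the help of King's null forms
\cite{Kg}. Subdivision at general centers has been applied to other moving
problems by Bloch \cite{Bl2} and Levine \cite{Lv}; see also Kai \cite{Ka}.

\subsection*{Some motivation}

When $n=0$ and $\Z$ bounds a chain $\Gamma$, adding a coboundary turns the
Deligne cocycle $(\Z,\Z,0)$ into $(0,\Z,\Gamma)$. This is Griffiths's
formula. We shall do the same for every $n$, by feeding $\Gamma$ itself
into the formula of \cite{KLL}. One-sided slices exist for all chains, so
$\Gamma$ need not be in general position with respect to the branch cuts.
Duality supplies a $\Gamma$ which touches the faces only where $\Z$ does,
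so it has no residues. Finally, the integrals converge because a
logarithmic pole takes up one degree of a form, while the face carrying
it has real codimension two.

\begin{rem*}
Coefficients are rational unless we say otherwise. The moving lemma is in
fact obtained integrally when $k\not\subset\RR$, a point left open in
\cite{KLL}. It and the convergence statement are proved in the two
appendices to \S3.
\end{rem*}

\section{Simplicial currents on semialgebraic chains}

On $\PP^n$ put $S_j:=X_j+\cdots+X_n$, and let $\Delta^n:=\{S_0\ne0\}$, with
coordinates $t_j:=X_j/S_0$ and $s_j:=S_j/S_0$. Its facets are the images of
$\rho_a:\Delta^{n-1}\cong\{t_a=0\}$, and their union is $\partial\Delta^n$.
The functions used in \cite{KLL} are
\[
f_j:=-\frac{S_j}{X_{j-1}}=1-\frac{S_{j-1}}{X_{j-1}}=\frac{s_j}{s_j-s_{j-1}}
\qquad(1\le j\le n).
\]
Write $\omega_j:=\dlog f_j$. The closures in $\Delta^n$ of the cuts
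$\{f_1<0\},\ldots,\{f_j<0\}$ intersect in
\[
T^j:=\{1\ge s_1\ge\cdots\ge s_j\ge0\}=\{t_0,\ldots,t_{j-1},s_j\ge 0\},
\]
which has real dimension $2n-j$. A \emph{real face} of $\Delta^n$ is the set
$T^j$ of some face $\Delta^m\subseteq\Delta^n$, where $0\le j\le m$.

We need two Zariski open sets,
\[
V=V_n:=\{\text{all }X_j,S_j\neq0\},\qquad
V':=V\cup\bigcup_a\rho_a(V_{n-1}).
\]
The $f_j$ identify $V$ with $(\CC\setminus\{0,1\})^n$. A point lies in $V'$
when $S_0\cdots S_{n-1}\ne0$ and at most one $X_a$ vanishes.

\begin{lem}\label{coords}
\emph{(a)} At a point of $\PP^n\setminus V$, suppose that
$S_{l-1}=0\ne X_{l-1}$ for some $l$. Then $l\le n$, and $f_l$ is regular
there with value $1$. If there is no such $l$, the point lies in
$\partial\Delta^n$, and it lies in $V'$ if only one $X_a$ vanishes.

\emph{(b)} $\omega_{j+1}\wedge\cdots\wedge\omega_n=
\dlog(t_{j+1}/t_j)\wedge\cdots\wedge\dlog(t_n/t_{n-1})$.

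\emph{(c)} Let $F=\{t_a=0,\ a\in I\}$ be a face. Put $q:=|I|$ and
$r:=\min(n-j,\,|I\cap[j,n]|)$. Then $T^j\cap F$ is a real face, of
dimension $2n-j-q-r$.
\end{lem}

\begin{proof}
The first claim in (a) is clear. If there is no such $l$, then $S_j=0$ forces
$X_j=\cdots=X_n=0$, and the rest follows. For (b), substitute
$f_l=-(t_l/t_{l-1})(1-f_{l+1})$ for $l=j+1,\ldots,n$ in turn (with
$f_{n+1}:=0$), and use $\dlog(1-f)\wedge\dlog f=0$. For (c), the second
description of $T^j$ shows that $T^j\cap F$ is the set $T^{j-q+r}$ of
$F\cong\Delta^{n-q}$.
\end{proof}

Regard $P:=\x(\CC)\times\PP^n$ as a compact real algebraic subset of a
Euclidean space. From now on, subsets of $\PP^n$ such as $V$, $V'$ and $T^j$
also stand for their preimages in $P$; we write $\Delta^n_\x$ for
$\x\times\Delta^n$.

A \emph{chain} is a finite $\QQ$-combination of oriented semialgebraic
submanifolds. We identify it with its current of integration, graded by
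codimension, and write $|C|$ for its support. We use the following standard
facts \cite{BCR,Hr}. Chains have finite mass and compute rational homology.
They are preserved by $d$, by proper algebraic push-forward, by extension by
zero, and by multiplication with characteristic functions of semialgebraic
sets. An $m$-chain supported in dimension $<m$ is zero.

Let $f$ be an invertible regular function, and take $\arg f\in(-\pi,\pi]$.
For \emph{any} chain $C$, define $\delta_f\wedge C$ by
\begin{equation}\label{slice}
d(\log f\cdot C)=\dlog f\wedge C-2\pi i\,\delta_f\wedge C+\log f\cdot dC .
\end{equation}
It vanishes off the cut $\{f<0\}$. On $\{\operatorname{Re}f<0\}$ the function
$\log f+2\pi i\one$ is holomorphic, where $\one$ is the characteristic function
of $\{\operatorname{Im}f<0\}$. So there
\begin{equation}\label{comm}
\delta_f\wedge C=d(\one C)-\one\,dC .
\end{equation}
Thus $\delta_f\wedge C$ is a chain supported in $|C|\cap\{f<0\}$, and
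$d(\delta_f\wedge C)=-\delta_f\wedge dC$. The operation commutes with proper
push-forward. It is the usual intersection with the cut whenever the cut
meets $C$ and $dC$ properly.

Put $C\wedge\delta_f:=(-1)^{\deg C}\delta_f\wedge C$. For a chain $C$ on $V$,
set $C_0:=C$ and $C_j:=C_{j-1}\wedge\delta_{f_j}$, so that
$|C_j|\subset|C|\cap T^j$. Define
\begin{gather*}
T(C):=C_n,\qquad \Omega(C):=C\wedge\omega_1\wedge\cdots\wedge\omega_n,\\
R(C):=\sum_{j=0}^{n-1}(-2\pi i)^j\,C_j\log f_{j+1}\wedge
\omega_{j+2}\wedge\cdots\wedge\omega_n .
\end{gather*}
By \eqref{slice}, the sum for $dR(C)$ telescopes. Hence on $V$,
\begin{equation}\label{tele}
\begin{gathered}
dT(C)=T(dC),\qquad d\Omega(C)=\Omega(dC),\\
dR(C)=R(dC)+(-1)^{\deg C}\bigl(\Omega(C)-(2\pi i)^nT(C)\bigr).
\end{gathered}
\end{equation}
For a chain on $\Delta^n_\x$ we apply these operations to its restriction to
$V$. If the results have finite mass, we extend them by zero to $P$ and
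denote their push-forwards to $\x$ by $T_C$, $\Omega_C$, $R_C$. Identities
will be extended by means of the following remark.

\begin{lem}\label{cut}
Let $g\ge0$ be a smooth function on a manifold $M$, and let $dK=L$ be an
identity of currents on $\{g\ne0\}$. If $K$, $L$ and $\dlog g\wedge K$ have
locally finite mass on $M$, then the extensions by zero satisfy $dK=L$ on $M$.
\end{lem}

\begin{proof}
Fix a smooth $\chi$, equal to $0$ on $(-\infty,2]$ and to $1$ on
$[3,\infty)$. Then
\[
d\bigl(\chi(g/\epsilon)K\bigr)=\chi(g/\epsilon)L
+(g/\epsilon)\chi'(g/\epsilon)\,\dlog g\wedge K .
\]
The last coefficient is uniformly bounded and tends pointwise to $0$ with
$\epsilon$. Apply dominated convergence.
\end{proof}

\section{The Abel-Jacobi map and Bloch's cycle class}

Let $Z^p_\Delta(\x,n)$ be the group of \emph{precycles}, that is, of
codimension-$p$ cycles on $\Delta^n_\x$ which meet all faces properly. With
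$\dB:=\sum(-1)^a\rho_a^*$, the homology is $CH^p(\x,n)$. A precycle $\Z$ is
\emph{good} if
\[
\dim_\RR\bigl(|\Z|\cap(\x\times\tau)\bigr)\le\dim_\RR(\x\times\tau)-2p
\quad\text{for all real faces }\tau .
\]
The real faces are the intersections of the $T^j$ with faces, so the good
precycles form the group $Z^p_{\Delta,\RR}(\x,n)$ of \cite{KLL}. With
$N:=\dim\x+n-p$ and the notation of Lemma \ref{coords}(c), the condition reads
\begin{equation}\label{good}
\dim_\RR\bigl(|\Z|\cap T^j\cap F\bigr)\le 2N-j-q-r .
\end{equation}

\begin{prop}\label{move}
$Z^p_{\Delta,\RR}(\x,\bullet)$ is a simplicial subgroup of
$Z^p_\Delta(\x,\bullet)$, and the inclusion is a quasi-isomorphism. If
$k\not\subset\RR$, this holds with integer coefficients.
\end{prop}

This is proved in Appendix I. By the normalization theorem for simplicial
abelian groups, every class in $CH^p(\x,n)$ therefore has a good
representative with all $\rho_a^*\Z=0$.

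Deligne cohomology is computed by the complex
$C^\bullet_{\mathcal D}(\x;\QQ(p))$ of triples $(T,\Omega,R)$. Here $T$ is a
chain with coefficients in $(2\pi i)^p\QQ$, $\Omega$ is a current in $F^p$ of
the same degree, $R$ is a current of degree one less, and
\[
D(T,\Omega,R):=(-dT,\,-d\Omega,\,dR-\Omega+T).
\]
For $n\ge1$, the map $\gamma\mapsto(0,0,\gamma)$ gives
\begin{equation}\label{jac}
\frac{H^{2p-n-1}(\x,\CC)}{F^p+H^{2p-n-1}(\x,\QQ(p))}\cong
H^{2p-n}_{\mathcal D}(\x,\QQ(p)).
\end{equation}

To spell out Bloch's map we need a generator of
$H^n(\Delta^n,\partial\Delta^n)$. With $\chi$ as in the proof of Lemma
\ref{cut}, take
$\theta:=\pm\,d\chi(|f_1|)\wedge\cdots\wedge d\chi(|f_n|)$, the sign being
fixed by $\int\theta\wedge T(\Delta^n)=1$. This closed form has compact support
in $V$, so \eqref{tele} for the chain $\Delta^n$ gives
\begin{equation}\label{theta}
\int_{\Delta^n}\theta\wedge\omega_1\wedge\cdots\wedge\omega_n=(2\pi i)^n .
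\end{equation}
Wedging with $\theta$ identifies $H^{m-n}(\x)$ with
$H^m(\Delta^n_\x,\partial\Delta^n_\x)$.

\begin{defn}\label{bloch}
Let $n\ge1$, and represent $\xi\in CH^p(\x,n)$ by $\Z$ with all
$\rho_a^*\Z=0$. Put $U:=\Delta^n_\x\setminus|\Z|$ and
$\partial U:=U\cap\partial\Delta^n_\x$. In the exact sequence
\[
0\to H^{2p-n-1}(\x)\to H^{2p-1}(U,\partial U)\to
H^{2p}_{|\Z|}(\Delta^n_\x,\partial\Delta^n_\x)\to H^{2p-n}(\x),
\]
the class of $\Z$ spans a copy of $\QQ(-p)$, which maps to zero by weights.
Then $c_{\mathcal B}(\xi)$ is the class of the resulting extension of
$\QQ(-p)$ by $H^{2p-n-1}(\x)$. Explicitly, lift the class of $\Z$ to a
rational class $e_\QQ$ and to a class $e_F\in F^p$, and write
$e_\QQ-e_F=[\gamma\wedge\theta]$. Then $c_{\mathcal B}(\xi)=(2\pi i)^p\gamma$
in \eqref{jac}.%
\footnote{This is the definition adopted in \cite{KLL} (cf.\ \cite{Sch}), with
the signs made explicit. The connecting map extends a closed current across
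$|\Z|$ and applies $d$.}
\end{defn}

\begin{thm}[{\cite[Thm.~3.2]{KLL}}]\label{main}
For every good precycle $\Z$, the integrals defining $T_\Z$, $\Omega_\Z$ and
each term of $R_\Z$ converge absolutely, and
\[
\widetilde{AJ}(\Z):=(2\pi i)^{p-n}\bigl((2\pi i)^nT_\Z,\,\Omega_\Z,\,R_\Z\bigr)
\]
is a morphism of complexes
$Z^p_{\Delta,\RR}(\x,-\bullet)\to C^{2p+\bullet}_{\mathcal D}(\x;\QQ(p))$. The
map it induces on $CH^p(\x,n)$ is $c_{\mathcal B}$.
\end{thm}

\begin{rem}
These are the currents $T^\Delta_\Z,\Omega^\Delta_\Z,R^\Delta_\Z$ of
\cite{KLL}. There the cuts are written to the right of the $\omega_l$, which
changes $(-2\pi i)^j$ into $((-1)^{n-1}2\pi i)^j$. Restricting to $V$ loses
nothing: by Lemma \ref{coords}(a) and \eqref{good}, each omitted part of
$|\Z|\cap T^j$ either has too small a dimension, or has $f_l\equiv1$ for some
$l>j$, which kills the integrand. Cycles inside $\{S_0=0\}$ visibly
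contribute zero. For $n=0$ the triple is the usual Deligne class
$(2\pi i)^p(\Z,\Z,0)$, so we assume $n\ge1$ below.
\end{rem}

\subsection*{Proof of Theorem \ref{main}}

All the estimates we need are contained in the next statement, which is
proved in Appendix II. For $0\le a\le n$, write $M_a:=V\cup\rho_a(V_{n-1})$.

\begin{prop}\label{mass}
Let $\Z$ be a good precycle.

\emph{(a)} Let $C$ be either $\Z$, or a $(2N+1)$-chain on $\Delta^n_\x$ with
$|C|\cap\partial\Delta^n_\x\subset|\Z|$. Let $g\ge0$ be a real polynomial on
$P$ with $\{g\ne0\}=V'$ in the first case and $\{g\ne0\}=V$ in the second.
Then $T(C)$, $\Omega(C)$, the terms of $R(C)$, and their products with
$\dlog g$ all have finite mass.

\emph{(b)} If $j<b:=\min(a+1,n)$, then $\Z_j\wedge\omega_b$, $\Z_j\log f_b$ and
$\Z_j\log f_b\wedge\dlog|t_a|^2$ have locally finite mass on $M_a$.
\end{prop}

In particular $\widetilde{AJ}(\Z)$ is defined; note that $\Omega_\Z$ has type
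$(p,p-n)$, and so lies in $F^p$.

\medskip
\noindent$\underline{\text{Step 1}}$: \emph{Residues along a facet.}
Fix $a$, put $b:=\min(a+1,n)$ and $F:=\rho_a(V_{n-1})$, and work on $M_a$.
Here the $f_l$ with $l\ne b$ are invertible, and they restrict on $F$ to the
functions $f_1,\ldots,f_{n-1}$ of $\Delta^{n-1}$. The remaining one has
$\dv(f_b)=(-1)^{a+b}F$. Set
\[
\W:=\dv(f_b)\cdot\Z=(-1)^{a+b}\rho_a^*\Z,
\]
and form $\W_j$, $T(\W)$, $\Omega(\W)$, $R(\W)$ on $F$.

For a chain $C$ on $M_a$, form $\delta_{f_b}\wedge C$ on $V$ and extend it by
zero. The chains $\Z_j$ are then defined on $M_a$. By \eqref{good} they have
no mass on $F$, and they are closed for $j<b$. Put
\[
\nu C:=d(\delta_{f_b}\wedge C)+\delta_{f_b}\wedge dC .
\]
This is a chain of dimension $\dim C-2$, supported in $|C|\cap F$. The
operator $\nu$ is local and commutes with $d$.

Let $C$ be either $\Z_j$ with $j<b$, or $\one\Z_j$ with $j+1<b$. In the second
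case we work on $\{\operatorname{Re}f_{j+1}<0\}$, with $\one$ as in
\eqref{comm} for $f_{j+1}$, so that $dC=\pm\Z_{j+1}$. By Proposition
\ref{mass}(b) and Lemma \ref{cut}, formula \eqref{slice} for $f_b$ holds across
$F$, both for $C$ and for $dC$. Applying $d$ to the first and substituting
the second gives
\begin{equation}\label{cauchy}
d(\omega_b\wedge C)+\omega_b\wedge dC=2\pi i\,\nu C .
\end{equation}
In particular $\nu\Z=\W$, by Poincar\'e--Lelong.

If $j+1<b$, the $(2N-j-2)$-chains $\nu(\one\Z_j)$ and $\one\,\nu\Z_j$ agree off
$|\Z|\cap T^{j+1}\cap F$. This set has dimension at most $2N-j-3$ by
\eqref{good}, so they are equal. Applying $d$ and \eqref{comm}, we find by
induction that $\nu\Z_j=\W_j$ for all $j<b$. Since
$\log f_{j+1}+2\pi i\one$ is smooth near the cut, \eqref{cauchy} now yields
\[
d(\Z_j\log f_{j+1}\wedge\omega_b)=d(\Z_j\log f_{j+1})\wedge\omega_b
+(-1)^j2\pi i\,\W_j\log f_{j+1}
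\]
for $j+1<b$. Moreover $d\Z_b=(-1)^{b-1}\nu\Z_{b-1}$ by the definition of
$\nu$, and so
\[
d\Z_j=(-1)^{b-1}\W_{j-1}\qquad(j\ge b).
\]

We can now differentiate the $j$-th term of $R(\Z)$ on $M_a$. Beyond the
terms present on $V$, we obtain $(-1)^b2\pi i$ times the $j$-th term of
$R(\W)$ if $j+1<b$, nothing if $j+1=b$, and $(-1)^b2\pi i$ times the
$(j-1)$-st term of $R(\W)$ if $j\ge b$. Hence on $M_a$,
\begin{gather*}
dT(\Z)=-(-1)^bT(\W),\qquad d\Omega(\Z)=-(-1)^b2\pi i\,\Omega(\W),\\
dR(\Z)=\Omega(\Z)-(2\pi i)^nT(\Z)+(-1)^b2\pi i\,R(\W),
\end{gather*}
where $(-1)^b\W=(-1)^a\rho_a^*\Z$. The $M_a$ cover $V'$, and the resulting
identities on $V'$ extend to $P$ by Lemma \ref{cut} and Proposition
\ref{mass}(a) (applied to $\Z$ and to its faces). Pushing forward to $\x$,
\begin{gather*}
dT_\Z=-T_{\dB\Z},\qquad d\Omega_\Z=-2\pi i\,\Omega_{\dB\Z},\\
dR_\Z=\Omega_\Z-(2\pi i)^nT_\Z+2\pi i\,R_{\dB\Z}.
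\end{gather*}
This says that $D\circ\widetilde{AJ}=\widetilde{AJ}\circ\dB$.

\medskip
\noindent$\underline{\text{Step 2}}$: \emph{Bloch's class as a membrane
integral.} We recall a standard fact \cite{De,EV,Fu}. Let $Y+B$ be a reduced
simple normal crossing divisor on a smooth projective variety $\tilde P$, and
let $A(Y,B)$ be the complex of global sections of
$\Omega^\bullet_{\tilde P}(\log(Y+B))(-B)\otimes\mathcal A^{0,\bullet}$. It
computes $H^*(\tilde P\setminus Y,B\setminus Y;\CC)$, and holomorphic degree
induces the Hodge filtration. The pairing $\int\eta\wedge\alpha$ between
$A(Y,B)$ and $A(B,Y)$ realizes the Poincar\'e--Lefschetz isomorphism
\[
H^m(\tilde P\setminus Y,B\setminus Y;\QQ)\cong
H_{2\dim\tilde P-m}(\tilde P\setminus B,Y\setminus B;\QQ).
\]

Let $\Z$ be good with all $\rho_a^*\Z=0$, and keep the notation of Definition
\ref{bloch}. By \cite{Hi} there is a modification $\tilde P\to P$, isomorphic
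over $U$, for which $Y:=\tilde P\setminus U$ and the closure $B$ of
$\partial U$ are as above. The class $e_\QQ$ is dual to a compact
$(2N+1)$-chain in $\tilde P\setminus B$ with boundary in $Y$. Restrict this
chain to $U$, extend it by zero to $\Delta^n_\x$, and call the result
$\Gamma$. Then
\begin{equation}\label{membrane}
|\Gamma|\cap\partial\Delta^n_\x\subset|\Z|,\qquad d\Gamma=\Z .
\end{equation}
Indeed, $\Gamma$ avoids $\partial U$ and represents the image of $e_\QQ$ in
$H^{2p-1}(U)$. So $d\Gamma$ and $\Z$ are $2N$-cycles on $|\Z|$ with the same
Borel--Moore class, and in top dimension this makes them equal.

Let $\varphi$ be a closed smooth $(2N-n+1)$-form on $\x$ lying in $F^{N-n+1}$.
We claim that
\[
\alpha:=\omega_1\wedge\cdots\wedge\omega_n\wedge\varphi\in A(B,Y).
\]
By Lemma \ref{coords}(b) it has logarithmic poles along $Y+B$. It remains to
see that it vanishes, as a logarithmic form, at a general point of each
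component $E$ of $Y$. For this it is enough that each term have a holomorphic
factor restricting to zero on $E$. If $E$ lies over $\{S_0=0\}$, Lemma
\ref{coords}(a) shows that some $\omega_l$ is such a factor. Otherwise $E$ maps
generically to the part of $|\Z|$ over the interior of a face, of
codimension $q\ge0$ say. That part has complex dimension at most $N-q$. Each
term of $\alpha$ contains at least $n-q$ regular factors $\dlog t_a$ and at
least $N-n+1$ holomorphic differentials from $\x$. Their product has degree
$>N-q$, so it restricts to zero on $E$. This proves the claim.

Now $\alpha\in F^{N+1}$ and $\dim\tilde P=N+p$, so $\alpha$ pairs to zero with
$e_F$. Also, $U\setminus(\partial U\cup V)$ is covered by the hypersurfaces
$\{f_l=1\}$, on which $\alpha$ restricts to zero. Pairing $\alpha$ with
$e_\QQ=e_F+[\gamma\wedge\theta]$ and using \eqref{theta}, we get
\begin{equation}\label{period}
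\int_\x\Omega_\Gamma\wedge\varphi=\int_U\Gamma\wedge\alpha
=\int_{\tilde P}\gamma\wedge\theta\wedge\alpha
=(2\pi i)^n\int_\x\gamma\wedge\varphi .
\end{equation}

\medskip
\noindent$\underline{\text{Step 3}}$: \emph{Stokes's theorem on the membrane.}
By \eqref{membrane}, Proposition \ref{mass}(a) and Lemma \ref{cut}, the
identities \eqref{tele} for $C=\Gamma$ hold on all of $P$. Thus
$dT_\Gamma=T_\Z$ and $dR_\Gamma=R_\Z-\Omega_\Gamma+(2\pi i)^nT_\Gamma$, that is,
\[
\bigl((2\pi i)^nT_\Z,\Omega_\Z,R_\Z\bigr)
+D\bigl((2\pi i)^nT_\Gamma,0,-R_\Gamma\bigr)=(0,\Omega_\Z,\Omega_\Gamma).
\]
This is a cocycle, so $\Omega_\Z$ is exact, and by Hodge theory
$\Omega_\Z=d\Xi$ with $\Xi\in F^p$. Adding $D(0,\Xi,0)$, we see that
$\widetilde{AJ}(\Z)$ corresponds under \eqref{jac} to
$(2\pi i)^{p-n}(\Omega_\Gamma-\Xi)$. The forms $\varphi$ of Step 2 detect
$H^{2p-n-1}(\x,\CC)/F^p$, and $\Xi\wedge\varphi=0$ by type. So by
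\eqref{period} this class is $(2\pi i)^p\gamma=c_{\mathcal B}(\xi)$. Every
$\xi$ has a representative $\Z$ of the kind considered, and the theorem is
proved. \qed

\subsection*{Appendix I to \S3: proof of Proposition \ref{move}}

Face maps preserve goodness by definition. A degeneracy
$\Delta^{n+1}\to\Delta^n$ forgets one coordinate $s_l$. If $l\le j$, it sends
$T^j$ to $T^{j-1}$ with fibers of real dimension $\le1$; if $l>j$, it sends
$T^j$ to $T^j$ with fibers of real dimension $2$. In both cases this number
is the drop in dimension. On a face, a degeneracy restricts to a degeneracy
or an isomorphism onto a face. So degeneracies preserve goodness too.

Next we recall barycentric subdivision \cite[proof of Prop.~2.21]{Ha}, with
arbitrary centers $c_m\in\Delta^m(\CC)$. Write an affine map
$\Delta^m\to\Delta^n$ as the list $[v_0,\ldots,v_m]$ of the images of the
vertices. On formal sums of such maps, let $\partial$ be the usual boundary,
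let $c*{}$ insert $c$ as first vertex, and put
$\rho\sigma:=\sum(-1)^a\rho_a\circ\sigma$. Let $\iota_n$ be the identity of
$\Delta^n$. Starting from $\sd_0:=\iota_0$ and $h_0:=0$, define
\[
\sd_n:=c_n*\rho\sd_{n-1},\qquad h_n:=c_n*(\iota_n-\rho h_{n-1}).
\]
We have $\rho^2=0$, $\partial\rho=\rho\partial$ and
$\partial\iota_n=\rho\iota_{n-1}$. Also
$\partial(c*\sigma)=\sigma-c*\partial\sigma$ in the augmented complex. By
induction,
\begin{equation}\label{sd}
\partial\sd_n=\rho\sd_{n-1},\qquad
\partial h_n+\rho h_{n-1}=\iota_n-\sd_n .
\end{equation}
For a face $F\cong\Delta^m$, let $c_F\in F$ be the image of $c_m$. Every map
occurring above has the form
\[
\phi=[c_{F_1},\ldots,c_{F_u},v_0,\ldots,v_l],\qquad
F_1\supsetneq\cdots\supsetneq F_u,
\]
where the $v$'s are distinct vertices of $\Delta^n$, in increasing order and
lying in all the $F$'s. Either list may be empty.

Fix a precycle $\Z$, such a $\phi$, and a real face $\tau$ of the source of
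$\phi$. Let $\tau_e\subset\tau$ be the part where the first nonzero barycentric
coordinate is that of $c_{F_e}$. For fixed $t\in\tau_e$, and with the centers
in the other dimensions fixed, $c_{F_e}\mapsto\phi(t)$ is an affine bijection
of $F_e$. Since $\Z$ meets $\x\times F_e$ properly, the set
\[
\{(x,t,c)\mid (x,\phi(t))\in|\Z|\}\subset
\x\times\tau_e\times\textstyle\prod_{m\le n}\Delta^m
\]
has real codimension $\ge2p$. So for $c$ outside a nowhere dense
semialgebraic set, $\phi^{-1}|\Z|$ has codimension $\ge2p$ in
$\x\times\tau_e$. The rest of $\tau$, if nonempty, is carried isomorphically
by $[v_0,\ldots,v_l]$ to a real face of $\Delta^n$, and to a face if $\tau$ is
a face.

It follows that for general $c$, the pullback $\phi^*\Z$ is defined and is a
precycle. It is good if $\Z$ is good, and also if $\phi$ has only centers for
vertices. The latter is the case for the terms of $\sd_n$, a vertex being its
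own center. Pullback of cycles is functorial where defined
\cite[Ch.~V]{Se}, so \eqref{sd} gives
\[
\dB\sd^*\Z=\sd^*\dB\Z,\qquad \Z-\sd^*\Z=\dB h^*\Z+h^*\dB\Z .
\]
Hence a closed $\Z$ is homologous to the good precycle $\sd^*\Z$. If a good
$\Z$ equals $\dB\W$, choose $c$ general for both; then $\Z$ is the boundary of
the good precycle $\sd^*\W+h^*\Z$.

It remains to do this over $k$. If $k\not\subset\RR$, then $k$ is dense in
$\CC$, and we take the centers $k$-rational. If $k\subset\RR$, we take them
$\QQ(i)$-rational, with both $c$ and $\bar c$ general, and average the two
conjugate constructions. \qed

\begin{rem}
For $k\subset\RR$ the division by $2$ cannot be avoided. The isomorphism
$CH^1(\operatorname{Spec}k,1)\cong k^*$ of integral groups sends a closed
point to the norm of $f_1$, and this norm is positive for a good point.
\end{rem}

\subsection*{Appendix II to \S3: proof of Proposition \ref{mass}}

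Let $A\subset P$ be a semialgebraic set of dimension $m$. Let
$f,u_1,u_2,\ldots$ be finitely many quotients of complex-valued polynomials
on $P$, these polynomials having no zeros on $A$. Call a form
\emph{logarithmic} if it lies in the algebra generated by smooth forms and the
$\dlog u_l$. Call it \emph{null} along a submanifold $\Sigma$ if, near each
point of $\Sigma$, it is a sum of terms $\kappa\wedge\lambda$ with $\lambda$
logarithmic, $\kappa$ smooth, and $\kappa|_\Sigma=0$.

\begin{lem}\label{null}
Let $\alpha$ be a logarithmic $m$-form. Suppose that $\bar A\setminus A$ is a
finite union of semialgebraic manifolds $\Sigma$, along each of which either
$\alpha$ is null or $f$ extends continuously with value $1$. Then
$\int_A|\log f\cdot\alpha|<\infty$.
\end{lem}

\begin{proof}
We use resolution of singularities \cite{Hi} in the following form.%
\footnote{Resolve the $m$-dimensional components of the real Zariski closure
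of $A$. Make the nonzero ideals $(\operatorname{Re}w,\operatorname{Im}w)$
simultaneously principal and monomial, where $w$ runs over the numerators, the
denominators, and the polynomials defining $A$. Cover the compact real locus
by coordinate boxes, and keep the orthants which lie over $A$.}
There are finitely many real-analytic maps $\mu:[0,1]^m\to\bar A$ which send
the open cube into $A$ and cover $A$ up to measure zero, such that $f\circ\mu$
and each $u_l\circ\mu$ is a Laurent monomial times a nowhere vanishing
analytic function. It suffices to treat one such cube. On it, logarithmic
forms become smooth combinations of products of the $dx_e/x_e$. In particular
\[
\mu^*\alpha=G\,\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_m}{x_m},
\qquad G\text{ smooth}.
\]

Let $J$ be the set of $e$ such that $f\circ\mu\equiv1$ on the facet $x_e=0$.
We claim that $G$ vanishes on the other facets. A dense part of such a facet
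is covered by open subsets $O$, each mapped into $A$ or into one $\Sigma$. In
the first case $\mu^*\alpha$ is smooth near $O$, so $G|_O=0$. In the second
case $\alpha$ is null along $\Sigma$, since $f\circ\mu=1$ on $O$ would give
$e\in J$ by analyticity. Each $\mu^*\kappa$ then has the form
$x_e\kappa'+dx_e\wedge\kappa''=x_e(\kappa'+\frac{dx_e}{x_e}\wedge\kappa'')$,
and again $G|_O=0$. This proves the claim, so $G$ is divisible by
$\prod_{e\notin J}x_e$.

If $J=\emptyset$, then $\mu^*\alpha$ is smooth and $\log(f\circ\mu)$ is
integrable. If $J\ne\emptyset$, the monomial in $f\circ\mu$ must be trivial.
Then $|\log(f\circ\mu)|=O(|f\circ\mu-1|)=O(\prod_{e\in J}x_e)$, and the
integrand is bounded.
\end{proof}

To prove Proposition \ref{mass}(a), let $A$ be the support of $C_j$ in $V$.
We may assume it is nonempty, so that $m=2N-j$ if $C=\Z$, and $m=2N-j+1$
otherwise. Take for the $u_l$ the functions $f_l$, $t_a$, $|t_a|^2$ and $g$.
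Let $(f,\beta)$ be either of
\[
(f_{j+1},\ \omega_{j+2}\wedge\cdots\wedge\omega_n),\qquad
(-1,\ \omega_{j+1}\wedge\cdots\wedge\omega_n).
\]
Let $\alpha$ be an $m$-form $\beta\wedge\psi$ or
$\beta\wedge\dlog g\wedge\psi$, with $\psi$ smooth on $P$. Partition
$\bar A\setminus A\subset P\setminus V$ into manifolds $\Sigma$ on which each
$X_l$ and each $S_l$ vanishes identically or nowhere. Lemma \ref{coords}(a)
leaves two cases.

\smallskip
\noindent$\underline{\text{Case 1}}$: \emph{some $f_l$ is regular and equal to
$1$ on $\Sigma$.} As $f_1,\ldots,f_j$ are negative on $A$, we have $l>j$. So
either $f=f_l$, or the factor $\omega_l$ makes $\alpha$ null along $\Sigma$.

\smallskip
\noindent$\underline{\text{Case 2}}$: \emph{otherwise.} Then $\Sigma$ lies over
the interior of a face $F$ of codimension $q\ge1$. Hence
$\Sigma\subset|\Z|\cap T^j\cap F$, and $\dim\Sigma\le2N-j-q-r$ by \eqref{good}.
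By Lemma \ref{coords}(b), $\beta$ is a sum of products of at most $n-j$
distinct forms $\pm\dlog t_a$ with $a\ge j$. In each product, at most $r$
factors are singular on $\Sigma$. Put $\varepsilon:=1$ if $g$ vanishes on
$\Sigma$, and $\varepsilon:=0$ if not. Then each term of $\alpha$ has a smooth
factor of degree at least $m-r-\varepsilon$. This exceeds $\dim\Sigma$ provided
that
\[
\bigl(m-(2N-j)\bigr)+q>\varepsilon .
\]
The left side is at least $2$ unless $C=\Z$ and $q=1$. In that event
$\Sigma\subset V'$, and $\varepsilon=0$. So $\alpha$ is null along $\Sigma$.

\smallskip
Lemma \ref{null} now gives (a). For (b), take $A=|\Z_j|$ and $f=f_b$ or $-1$.
Let $\alpha$ be $\psi$, $\omega_b\wedge\psi$ or $\dlog|t_a|^2\wedge\psi$, with
$\psi$ compactly supported in $M_a$. Near a stratum outside $M_a$, the form
$\alpha$ vanishes. A stratum inside $M_a$ lies in the facet $t_a=0$, where
$q=r=1$ because $j<b$. Its dimension is therefore at most $m-2<\deg\psi$, and
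Lemma \ref{null} applies again. \qed

\end{document}
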